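\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Horseshoes and Invariant Tori for Rock-Paper-Scissors on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griffin, Semonsen and Belmonte found numerically that the network replicator with ordinary rock-paper-scissors (RPS) is chaotic on the triangle $K_3$, and they hypothesized that it has KAM tori near its interior fixed point. We prove both statements and extend the first to networks of arbitrary size. Every sufficiently high energy level contains a Smale horseshoe when the graph is bipartite, has a balanced 3-coloring, or is a wheel. This covers $K_3$, $K_4$, all trees and all 3-colorable triangulations of closed surfaces. For the first two families no symmetry of the graph is needed, and the horseshoe is uniformly hyperbolic within its symplectic leaf and energy level. On $K_3$ we also show that the fraction of an energy level filled by invariant tori tends to one as the energy tends to zero.
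\end{abstract}

\section{Introduction}

Zero-sum games supply some of the simplest conservative systems in population dynamics. When such a game has an interior equilibrium, the replicator equation for two populations is Hamiltonian \cite{Hof96}. The same is true of many populations interacting in pairs \cite{AD15}, and almost every orbit is recurrent \cite{PS14}. Whether this recurrence is regular or chaotic has mostly been decided by simulation. Sato, Akiyama and Farmer \cite{SAF02} observed chaos for two players in a version of rock-paper-scissors (RPS) that rewards ties unequally. Griffin, Semonsen and Belmonte \cite{GSB} placed \textit{ordinary} RPS on the edges of a graph, found a generalized Hamiltonian for every graph, and computed a positive Lyapunov exponent on $K_3$. They also reported irregular orbits on $K_4$, and hypothesized that the nested surfaces they saw near the interior fixed point are KAM surfaces.

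The closest rigorous work is that of Alishah, Duarte and Peixe \cite{ADP20,ADP21}. They showed that Poincar\'e maps along the edges of a polytope have piecewise linear limits, and they deduced chaos for particular five-dimensional Hamiltonian replicator systems from machine computations with these limits. Related piecewise affine flows arise in fictitious play \cite{OS11,SS11}, and strange attractors occur in a non-conservative three-player replicator \cite{PR22}. These papers treat specific games of low dimension, and none of them covers RPS on a network.

In this paper we prove that RPS is chaotic on $K_3$, on $K_4$, and on families of graphs defined by a coloring condition alone. We borrow from \cite{ADP20} the idea of lifting a homoclinic orbit from a piecewise linear limit. For RPS we find that the limit is described by an explicit recurrence built from the random walk on the graph. The main difficulty is that a large graph has many neutral directions, so a homoclinic orbit of the limit need not survive. We remove all of these directions at once by studying the Zariski closure of a semigroup of transfer matrices, an idea that comes from the theory of random matrix products \cite{GM89}.

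Let $G=(V,E)$ be a connected graph with $n\geq2$ vertices, neighborhoods $N(i)$ and degrees $d_i$. Strategies are indexed modulo 3, and the RPS matrix acts by $(\mathbf{A}\mathbf{x})_m=x_{m-1}-x_{m+1}$. The mixed strategy $\mathbf{x}_i$ of vertex $i$ obeys the network replicator equation
\begin{equation}
\dot x_{i,m}=x_{i,m}\sum_{j\in N(i)}(\mathbf{e}_m-\mathbf{x}_i)\cdot\mathbf{A}\mathbf{x}_j .
\label{eqn:Rep}
\end{equation}
Since $\mathbf{A}$ is skew-symmetric with zero column sums, the energy
\[
H=-\sum_{i,m}\log(3x_{i,m})\geq0
\]
is conserved. Up to sign and a constant, it is the Hamiltonian of \cite{GSB}. Let $\mathcal{E}_h$ be the set of interior states with $H=h$ at which the three vectors $\bigl(\log(x_{i,m+1}/x_{i,m-1})\bigr)_{i\in V}$ lie in the range of the adjacency matrix. This compact invariant manifold is the energy level in the symplectic leaf through the uniform state. It is all of $\{H=h\}$ when the adjacency matrix is invertible, as it is for $K_3$.

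Call a proper 3-coloring \textit{balanced} if each vertex has equally many neighbors of the two other colors. Such colorings exist for $K_3$, for cycles of length divisible by three, and for every 3-colorable triangulation of a closed surface. A \textit{wheel} is a cycle together with a hub joined to all its vertices; the smallest is $K_4$. A \textit{horseshoe} is the invariant set swept out by a Cantor set on which an iterate of a return map is conjugate to the full shift on two symbols. We prove three results.
\begin{enumerate}
\item \textit{Suppose $G$ is bipartite, has a balanced 3-coloring, or is a wheel. There are $h_0,c>0$, depending on $G$, such that for every $h\geq h_0$ the level $\mathcal{E}_h$ contains a horseshoe of topological entropy at least $c/h$. In the first two cases the horseshoe is uniformly hyperbolic in $\mathcal{E}_h$.}
\item \textit{On the closed state space, boundary included, the flow has positive topological entropy for every complete graph, and for a proportion of all labeled graphs on $n$ vertices that tends to one as $n\to\infty$.}
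\item \textit{On $K_3$, the fraction of the Liouville measure of $\mathcal{E}_h$ occupied by invariant 3-tori with quasi-periodic motion tends to one as $h\to0$.}
\end{enumerate}

\section{High Energy Dynamics on an Arbitrary Graph}\label{sec:Limit}

Let $P$ be the random walk matrix, with $P_{ij}=1/d_i$ for $j\in N(i)$ and $P_{ij}=0$ otherwise. It is self-adjoint for the inner product $\langle u,v\rangle=\sum_i d_iu_iv_i$ and fixes the all-ones vector $\one$. For $Z\subset V$, let $\Pi_Z$ be the coordinate projection onto $Z$. Put
\[
z_{i,m}=\frac{\eps}{d_i}\log\frac{x_{i,m+1}}{x_{i,m-1}},\qquad 
\eps=\frac{\langle\one,\one\rangle}{h+3n\log3},
\]
and take $\eps t$ as the new time. Then $\sum_m z_{i,m}=0$, and \cref{eqn:Rep} becomes
\begin{equation}
\dot z_{i,m}=\sum_jP_{ij}(3x_{j,m}-1),\qquad
x_{i,m}\propto\exp\frac{d_i(z_{i,m-1}-z_{i,m+1})}{3\eps}.
\label{eqn:Z}
\end{equation}
The level $\mathcal{E}_h$ is the set on which each $z_m=(z_{i,m})_{i\in V}$ lies in the range of $P$ and
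\[
H_\eps:=3\eps\sum_i\log\sum_m\exp\frac{d_i(z_{i,m-1}-z_{i,m+1})}{3\eps}=\langle\one,\one\rangle .
\]

As $\eps\to0$, the function $H_\eps$ tends to $H_0=\sum_id_i\max_m(z_{i,m-1}-z_{i,m+1})$ and the strategies become pure. We say that vertex $i$ \textit{plays} $m$ if $z_{i,m-1}>0>z_{i,m+1}$. The \textit{limit system} is \cref{eqn:Z} with $\mathbf{x}_i=\mathbf{e}_m$ in this sector. The sectors of $m-1$ and $m+1$ meet along the ray $z_{i,m}=0<z_{i,m+1}$, which we call \textit{wall} $m$.

An orbit of the limit system is \textit{regular} if every vertex plays a strategy outside a discrete set of times, and if at each of those times there is a single $m$ such that all exceptional vertices lie on wall $m$ with $\dot z_{i,m}\neq0$. Crossing wall $m$ does not change who plays $m$, so this derivative is well defined. In \cref{app:Convergence} we show that Poincar\'e maps along a regular orbit segment are affine, and are the $C^1$ limits of the corresponding maps on $\mathcal{E}_h$.

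The simplest regular orbit is the \textit{synchronous cycle}, on which all vertices pass through rock, paper and scissors together and spend unit time on each. More generally, say that an orbit is in \textit{stage} $k\in\mathbb{Z}$ while every vertex plays $k-1$ or $k$ or lies on the wall between them. We consider orbits that move from stage $k$ to stage $k+1$ as follows. All vertices outside an independent set $Z_k$ reach strategy $k$. Then, before any other switch occurs, the vertices of $Z_k$ \textit{skip} directly from $k-1$ to $k+1$. The set $Z_k$ may be empty, and we call the sequence $(Z_k)$ the \textit{pattern}. Define
\[
C=3P-\Id,\qquad R=\tfrac92P(P-\Id),\qquad U=\operatorname{range}R=\operatorname{range}P\cap\one^\perp .
\]
In \cref{app:Recurrence} we attach to each stage a vector $T^k=\one+\delta^k$ with $\delta^k\in U$. In the absence of skips, $T^k$ lists the times that the vertices spend on strategy $k$. The pair $(\delta^{k-1},\delta^k)$ gives affine coordinates on a cross-section of the limiting energy level in stage $k$, and the dynamics are
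\begin{equation}
\delta^{k+1}+\delta^{k-1}=C\delta^k+R\,\Pi_{Z_k}(\one+\delta^k).
\label{eqn:Recurrence}
\end{equation}

This leads to a criterion for chaos. Take a periodic pattern, and a non-periodic pattern obtained by inserting a finite block into it, with both the period and the block length divisible by three. Suppose that:
\begin{quote}
$(\ast)$ \textit{For each of the two patterns, \cref{eqn:Recurrence} has exactly one bounded solution $(\delta^k)_{k\in\mathbb{Z}}$ in $U$, and this solution is realized by a regular orbit with that pattern.}
\end{quote}
By uniqueness, the first solution is periodic and its monodromy matrix has no eigenvalue of modulus one. It is therefore a hyperbolic periodic orbit. On each side of the inserted block, the second solution differs from a translate of the first by a bounded solution of the homogeneous recurrence, which must then decay. The second orbit is thus homoclinic to the first. It is transverse, since a vector tangent to both the stable and unstable manifolds would give a bounded homogeneous solution.

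A hyperbolic periodic orbit with a transverse homoclinic orbit produces a hyperbolic horseshoe, and the horseshoe persists under $C^1$-small changes of the finitely many Poincar\'e maps that define it \cite[Secs.~6.5 and 18.2]{KH95}. Its return times are bounded in rescaled time, so they are $O(h)$ in the original time. Hence $(\ast)$ gives a hyperbolic horseshoe in $\mathcal{E}_h$, of entropy at least $c/h$, for every large $h$.

\section{Chaotic Dynamics and Graph Colorings}\label{sec:Chaos}

Suppose $X$ is an independent set and every vertex of $Y=V\setminus X$ has the same fraction $\beta\geq\frac13$ of its neighbors in $X$. Let $\varphi$ equal $1$ on $X$ and $-\beta$ on $Y$. Then
\begin{equation}
P\varphi=-\beta\varphi,\qquad C\varphi=-(1+3\beta)\varphi,\qquad R\,\Pi_X\one=-R\,\Pi_Y\one=\tfrac92\beta\varphi .
\label{eqn:Phi}
\end{equation}
States that are constant on $X$ and on $Y$ are preserved by the limit system. They are in general not preserved by \cref{eqn:Z}, because the degrees vary. In \cref{app:Recurrence} we verify a \textit{sign test} for solutions of \cref{eqn:Recurrence} in $\RR\varphi$ whose skipping sets $Z_k\in\{\emptyset,X,Y\}$ are independent. Such a solution is realized by a regular orbit if $T^k$ is negative on $Z_k$ and positive elsewhere for every $k$, and $(\delta^{k-1},\delta^k)$ is sufficiently close to zero along a sequence $k\to-\infty$.

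We now treat the three families. In the first two, $X$ is a color class and $U_0\subset U$ denotes the span of the vectors $\varphi$ belonging to all the color classes. By \cref{eqn:Phi}, the recurrence preserves $U_0$ when each non-empty $Z_k$ is a color class.

(i) \textit{Balanced 3-colorings.} Here $\beta=\frac12$ and $C=-\frac52$ on $U_0$. Let $Z_0=X$ and let all other $Z_k$ be empty. A bounded solution in $U_0$ must have the form $\delta^k=(-\frac12)^{|k|}\delta^0$. The equation at $k=0$ reads $\delta^0=\frac32(1+\delta^0_X)\varphi$, where $\delta^0_X$ is the value on $X$. The only bounded solution in $U_0$ is therefore
\begin{equation}
\delta^k=-3\left(-\tfrac12\right)^{|k|}\varphi .
\label{eqn:Homoclinic}
\end{equation}
For $|k|=0,1,2,\dots$ the values of $T^k$ are $-2,\frac52,\frac14,\dots$ on $X$ and $\frac52,\frac14,\frac{11}8,\dots$ on $Y$. Only the first is negative, so the sign test holds.

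On $K_3$ we have $U=U_0$, and the only bounded solution for the empty pattern is zero. Thus $(\ast)$ holds, which proves Result 1 for $K_3$. The synchronous cycle is hyperbolic, and a single skip by one player is a transverse homoclinic orbit.

(ii) \textit{Bipartite graphs.} Here $\beta=1$, both $X$ and $Y$ are independent, and $U_0=\RR\varphi$. Consider the two patterns whose only skips are $(Z_1,Z_2)=(X,Y)$ and $(Z_1,Z_2,Z_3)=(X,Y,X)$. Writing $\delta^k=(-1)^kD_k\varphi$ gives
\[
D_{k+1}+D_{k-1}=\begin{cases}\frac92-\frac12D_k&\text{at a skip},\\4D_k&\text{otherwise}.\end{cases}
\]
A bounded solution is divided by $r=2+\sqrt3$ at each step away from the skips. With $\gamma=\frac12+\frac1r$, the remaining equations for the two patterns are
\[
\gamma D_1+D_2=D_1+\gamma D_2=\tfrac92
\qquad\text{and}\qquad
\gamma D_1+D_2=D_1+\tfrac12D_2+D_3=D_2+\gamma D_3=\tfrac92 .
\]
Their unique solutions are, respectively,
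\[
D_1=D_2=\frac9{7-2\sqrt3}
\qquad\text{and}\qquad
D_1=D_3=6\sqrt3-9,\quad D_2=45-24\sqrt3 .
\]
All these numbers lie strictly between $1$ and $r$, so $D_k>1$ at the skips and $0<D_k<1$ elsewhere. The vector $T^k$ equals $1-D_k$ on $X$ for odd $k$ and on $Y$ for even $k$, and it equals $1+D_k$ on the other class. The sign test again holds.

On a general graph the orbits in (i) and (ii) are not enough. An eigenvalue $\mu$ of $P$ on $U$ gives the synchronous cycle multipliers $\lambda^{\pm1}$ per stage, where $\lambda+\lambda^{-1}=3\mu-1$. These have modulus one whenever $\mu\geq-\frac13$, which already happens on the path with four vertices. We therefore use a different periodic orbit.

Call the blocks of skips just found \textit{excursions}. There are three in case (i), one for each color, and two in case (ii). In \cref{app:Gluing} we show that any sequence of sufficiently separated excursions has a bounded solution in $U_0$ that is realized by a regular orbit. In \cref{app:Hyperbolic} we show that the excursions and separations can be chosen so that the solution is unique in all of $U$, both for a periodic pattern and for that pattern with a block inserted. This establishes $(\ast)$ for every graph in (i) and (ii).

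(iii) \textit{Wheels.} Let $X$ be the hub, so that $\beta=\frac13$. All rim vertices have degree three, so states that are constant on the rim are preserved by \cref{eqn:Z} for every $\eps$. We may therefore apply the criterion inside this subspace, with $\RR\varphi$ in place of $U$. For $\delta^k=\delta_k\varphi$ the recurrence is $\delta_{k+1}+\delta_{k-1}=-2\delta_k$, with the term $\frac32(1+\delta_k)$ added on the right at a skip.

Let the hub skip at stages $k_j$ whose gaps $\ell_j=k_{j+1}-k_j$ lie in $\{\ell,\ell+2\}$, where $\ell$ is large and odd. Write $\delta_{k_j}=-1-y_j$. Between $k_j$ and $k_{j+1}$, the sequence $(-1)^{k-k_j}\delta_k$ runs linearly from $-1-y_j$ to $1+y_{j+1}$. If $v_j$ denotes its slope, the recurrence reduces to
\[
y_j=\tfrac23(v_{j-1}+v_j),\qquad v_j=\frac{2+y_j+y_{j+1}}{\ell_j}.
\]
The right side is a contraction in the supremum norm of $(y_j)$. There is thus exactly one bounded solution, and it has $y_j=\frac8{3\ell}+O(\ell^{-2})$ and $v_j=\frac2\ell+O(\ell^{-2})$.

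At a skip, $T^k=-y_j<0$ on the hub. The lowest remaining values on the hub occur two stages from a skip and equal $\frac4{3\ell}+O(\ell^{-2})>0$. On the rim, $T^k=1-\delta_k/3>0$. In the middle of each gap, $\delta_k=O(1/\ell)$. The sign test applies, and $(\ast)$ holds for the pattern with all gaps $\ell$ and the pattern with three gaps $\ell+2$ inserted. This completes the proof of Result 1.

Result 2 follows by freezing vertices. Let $G'$ be an induced subgraph covered by Result 1. Suppose the outside vertices adjacent to $G'$ can be divided into triples, the members of each triple having the same neighbors in $G'$. Give each triple the three different pure strategies, and give any other outside vertex an arbitrary pure strategy. Since $\mathbf{A}(\mathbf{e}_0+\mathbf{e}_1+\mathbf{e}_2)=0$, the flow on this invariant face is the network replicator on $G'$. For $K_n$ we take $G'=K_2$, $K_3$ or $K_4$, according to $n$ modulo 3.

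In a uniformly random graph, fix $p$ disjoint sets of three vertices. One of them serves as $G'$ if it is a triangle and each of its seven non-empty subsets is the exact neighborhood in $G'$ of a number of outside vertices divisible by three. Condition on the edges among the $3p$ chosen vertices. For each chosen set, every further vertex adds an independent step of an irreducible aperiodic random walk on $(\mathbb{Z}/3)^7$ to the seven counts. The probability that all $p$ sets fail therefore tends to $(1-3^{-7}/8)^p$ as $n\to\infty$, and $p$ is arbitrary.

\section{Quasi-Periodic Dynamics near the Interior Fixed Point}\label{sec:KAM}

We now take $G=K_3$ and return to the original time. Let $\omega=e^{2\pi\mathrm{i}/3}$ and define
\[
\zeta_j=\frac13\sum_m\omega^m\log x_{j,m},\qquad
f(\zeta)=\log\Bigl(\frac13\sum_me^{\zeta\omega^{-m}+\bar\zeta\omega^m}\Bigr)=|\zeta|^2+\frac13\operatorname{Re}\zeta^3+O(|\zeta|^4).
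\]
Then $F=H/3=\sum_jf(\zeta_j)$, and \cref{eqn:Rep} reads $\dot\zeta_j=\frac{\mathrm{i}}{\sqrt3}\sum_{k\neq j}\partial F/\partial\bar\zeta_k$. Substitute
\[
\zeta_j=\bigl(\sqrt2\,a+\bar b\,\omega^j+\bar c\,\omega^{-j}\bigr)/\sqrt3
\]
and use the time $t/\sqrt3$. The equations take the canonical form $\dot a=\mathrm{i}\,\partial F/\partial\bar a$, and likewise for $b$ and $c$. The quadratic part of $F$ is $I=2|a|^2+|b|^2+|c|^2$, and the cubic part is
\[
\frac1{3\sqrt3}\operatorname{Re}\bigl(2\sqrt2\,a^3+\bar b^3+\bar c^3+6\sqrt2\,a\bar b\bar c\bigr).
\]
The first three monomials are non-resonant, so an analytic canonical transformation removes them. After the variables are scaled by $\eta=\sqrt{h/3}$, the level $\mathcal{E}_h$ becomes the unit level of
\begin{equation}
I+\eta\sqrt{8/3}\,K+O(\eta^2),\qquad K=\operatorname{Re}(a\bar b\bar c).
\label{eqn:NormalForm}
\end{equation}
The truncation is the integrable three-wave system, familiar from the resonant swinging spring \cite{HL02}.

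We use Arnold's theorem on properly degenerate systems \cite{Arn63}, in the form given in \cite[Sec.~6.3]{AKN06}. Consider an analytic Hamiltonian $I+\eta F_1(I,I')+\eta^2F_2(I,I',\theta,\eta)$ on a compact domain of action-angle variables, where $I$ is one action and $I'$ denotes the others. If $\det(\partial^2F_1/\partial I'^2)\neq0$, then invariant tori of full dimension, carrying quasi-periodic motion, fill all but a fraction of each energy level that vanishes as $\eta\to0$.

To check the hypothesis, take the momenta $s=|a|^2$, $I_1=|a|^2+|b|^2$ and $I_2=|a|^2+|c|^2$. The angle conjugate to $s$ is $\psi=\arg a-\arg b-\arg c$. With $I=I_1+I_2$ and $M=I_1-I/2$,
\[
K=\sqrt{p(s)}\cos\psi,\qquad p(s)=s\bigl((I/2-s)^2-M^2\bigr),\qquad 0<s<I/2-|M| .
\]
For $|\psi|<\pi/2$, the function $\log K$ has negative definite Hessian in $(s,\psi)$. So $K$ has a single non-degenerate maximum $K_{\max}$, and each level $0<K<K_{\max}$ is one closed curve. Let $2\pi J$ be the area it encloses. This gives analytic action-angle variables with actions $(I,I_1,J)$. The function $K(I,M,J)$ is even in $M$ and extends analytically to $J=0$. The region $K<0$ is the image of this one under $a\mapsto-a$, and the two regions together have full measure in $\{I=1\}$.

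We evaluate the Hessian of $K$ in $(M,J)$ at $M=0$. The mixed derivative vanishes by evenness. The derivative of $K_{\max}^2$ with respect to $M^2$ is minus the maximizing value of $s$, so $K_{MM}<0$ for small $J$. The flow of $K$ satisfies $\dot s^2=p(s)-K^2$, and $p$ has a double root at $s=I/2$. Its period $2\pi/|K_J|$ therefore tends to infinity as $K\to0$. Hence $K_{JJ}$ is not identically zero, and by analyticity it is non-zero for small $J>0$.

For each $I$, the Hessian determinant is thus a non-zero analytic function on a connected domain, and it vanishes only on a null set. Applying Arnold's theorem to \cref{eqn:NormalForm} on compact sets that exhaust the complement proves Result 3.

\section{Conclusions}

The picture drawn from simulations in \cite{GSB} holds at both ends of the energy range on $K_3$: tori fill most of each low level, and every high level contains a horseshoe. The horseshoes do not depend on the presence of a cycle in the network, since they occur on every tree. This includes $K_2$, so the contrast between $K_2$ and $K_3$ reported in \cite{GSB} does not persist at high energy.

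Our argument gives no explicit value of $h_0$, and it does not show that chaotic orbits occupy positive volume. The horseshoes in Result 2 lie in general on the boundary of the state space. We do not know whether every connected graph has a horseshoe in the interior. \Cref{eqn:Recurrence} is valid on every graph, but our solutions of it use an eigenvector of $P$ that takes only two values.

\appendix

\section{Convergence along Regular Orbits}\label{app:Convergence}

The convergence theorem of \cite{ADP20} concerns orbits along edges of the polytope, where one player switches at a time. We need simultaneous switches, and for RPS there is a short direct proof.

Cut a regular segment into pieces that either contain no switching time or are short and contain one in their interior. Near a piece of the first kind, the vector field in \cref{eqn:Z} differs from a constant by $O(e^{-\kappa/\eps})$ in $C^1$, for some $\kappa>0$.

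For a piece of the second kind, let $S$ be the set of vertices that cross wall $m$, and use the coordinates $u=z_m$ and $v=z_{m+1}$. In a small ball about the crossing point, the vectors $\mathbf{x}_j$ for $j\notin S$ and the numbers $x_{j,m}$ for $j\in S$ are exponentially $C^1$-close to constants, the latter to zero. For $j\in S$ we have $x_{j,m+1}=(1-x_{j,m})\,\sigma(d_ju_j/\eps)$, where $\sigma(y)=e^y/(1+e^y)$. Up to errors that are exponentially small in $C^1$,
\[
\dot u=\alpha,\qquad \dot v_i=\alpha_i'+3\sum_{j\in S}P_{ij}\,\sigma(d_ju_j/\eps),
\]
with constant vectors $\alpha,\alpha'$. Regularity says that $\alpha_j\neq0$ for $j\in S$. Set
\[
\tilde v_i=v_i-3\sum_{j\in S}\frac{P_{ij}}{\alpha_j}\,\frac{\eps}{d_j}\log\bigl(1+e^{d_ju_j/\eps}\bigr).
\]
This change of variables and its inverse have first and second derivatives of size $O(1/\eps)$. In the coordinates $(u,\tilde v)$ the vector field therefore converges in $C^1$ to the constant $(\alpha,\alpha')$.

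The function $\frac{\eps}{d_j}\log(1+e^{d_ju_j/\eps})$ converges uniformly to $\max(u_j,0)$, and it converges in $C^1$ near the two ends of the piece, where $u_j\neq0$. The flow map across the piece thus converges in $C^1$ to the flow map of the limit system, which is affine. The same formulas show that nearby limit orbits are regular and make the same switches, possibly at slightly different times.

Composing the pieces gives $C^1$ convergence of flow maps, and hence of Poincar\'e maps between cross-sections placed where every vertex plays a strategy. At such points $H_\eps\to H_0$ in $C^1$, and $H_0$ is linear, non-zero and constant along the flow. Within a cross-section of the invariant subspace $\{z_m\in\operatorname{range}P\}$, the levels of $H_\eps$ are therefore graphs that converge in $C^1$ to the level of $H_0$. The Poincar\'e maps restricted to these levels converge as well.

\section{Derivation of the Recurrence and the Sign Test}\label{app:Recurrence}

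In stage $k$ nobody plays $k+1$, so $\dot z_{k+1}=-\one$. A vertex plays $k$ exactly when its entry of $z_{k+1}$ is negative. Integration gives constant vectors $\tau,T^-,T^+$ such that
\begin{equation}
\begin{aligned}
z_{k+1}&=\tau-t\one,\\
z_k&=\tau-T^--t\one+3P(t\one-\tau)_+,\\
z_{k-1}&=\tau+T^+-t\one-3P(\tau-t\one)_+,
\end{aligned}
\label{eqn:Stage}
\end{equation}
where positive parts are taken entrywise. The three lines sum to zero exactly when
\begin{equation}
T^+-T^-=3(P-\Id)\tau .
\label{eqn:Tau}
\end{equation}
Since $G$ is connected, $T^-$ and $T^+$ determine $\tau$ up to a multiple of $\one$, which is a shift of time.

The vector of maxima in the definition of $H_0$ is $z_{k-1}-z_{k+1}+3(z_{k+1})_+=T^++3(\Id-P)(\tau-t\one)_+$. Thus $H_0=\langle\one,T^+\rangle=\langle\one,T^-\rangle$. The $z_m$ lie in the range of $P$ exactly when $\tau$ and $T^\pm$ do. On the limiting energy level it follows that $T^\pm\in\one+U$, and that $(T^-,T^+)$ are affine coordinates on a local cross-section.

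Now suppose that the independent set $Z=Z_k$ plays $k-1$ and all other vertices play $k$. Because $\Pi_ZP\Pi_Z=0$, \cref{eqn:Stage} gives $z_k=2t\one-2\tau-T^+$ on $Z$, and this is unaffected by switches within $Z$. The vertices of $Z$ therefore skip at the times listed in $s=\tau+\frac12T^+$. Put $q=\frac32P\Pi_ZT^+$, and note that $\Pi_Zq=0$. After the last skip,
\[
z_{k-1}=\tau+T^++q-t\one,\qquad z_{k+1}=\tau-t\one+3P\Pi_Z(t\one-s).
\]
Compare this with \cref{eqn:Stage} for stage $k+1$, whose constants we mark with hats. We find $\hat\tau=\tau+T^++q$ and $\hat T^-=T^+$. We may therefore write $(T^-,T^+)=(T^{k-1},T^k)$ in stage $k$. Subtracting \cref{eqn:Tau} for the two stages gives
\[
T^{k+1}-2T^k+T^{k-1}=3(P-\Id)(T^k+q),
\]
which is \cref{eqn:Recurrence}.

It remains to prove the sign test. If $(\delta^{k-1},\delta^k)$ is small, it describes a regular orbit near the synchronous cycle. We start at such a stage, arbitrarily far in the past, and proceed by induction. At the start of stage $k$ there are two possibilities.

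\textbf{Case I:} Both classes play $k-1$. Then $z_k$ is negative and decreasing, while $z_{k+1}$ decreases to zero. So the class with the smaller $\tau$ switches regularly to $k$, which leads to Case II. If the two values of $\tau$ agree, both classes switch together. At that moment $T^k=z_{k-1}>0$, and the stage ends without a skip.

\textbf{Case II:} A leading class plays $k$ and a trailing class plays $k-1$. On the leading class $\dot z_{k+1}=-1$ and $\dot z_{k-1}\geq3\beta-1\geq0$, so it keeps playing $k$. By \cref{eqn:Stage}, $T^k\geq z_{k-1}>0$ there. On the trailing class $z_k$ starts negative and is affine in $t$, and it would equal $-T^k$ at the time when $z_{k+1}$ vanishes. If $T^k>0$ on this class, then $z_{k+1}$ vanishes first and the class switches to $k$. If $T^k<0$, then $z_k$ vanishes first and the class skips. Either crossing is regular, and it is the one prescribed by the pattern.

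\section{Concatenation of Excursions}\label{app:Gluing}

In cases (i) and (ii) we have $C=-(r+r^{-1})$ on $U_0$, with $r=2$ and $r=2+\sqrt3$ respectively. A bounded sequence in $U_0$ solves \cref{eqn:Recurrence} exactly when
\begin{equation}
\delta^k=\frac1{r-r^{-1}}\sum_l(-r)^{-|k-l|}\,R\,\Pi_{Z_l}(\one+\delta^l).
\label{eqn:Green}
\end{equation}
Let the pattern consist of excursions separated by at least $\ell_0$ empty stages. Restricted to the stages with a skip, \cref{eqn:Green} is a linear system with one diagonal block for each excursion. These blocks are of finitely many types, and they are invertible by the uniqueness shown in \cref{sec:Chaos}. The terms that couple different excursions are $O(r^{-\ell_0})$ in the supremum norm.

For large $\ell_0$ the system therefore has a bounded solution, which differs at the skips by $O(r^{-\ell_0})$ from the solutions for isolated excursions. By \cref{eqn:Green}, at every stage it is within $O(r^{-\ell_0/2})$ of the solution for the nearest excursion alone.

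The orbits of the isolated excursions, their images under cyclic relabeling of the strategies, and the synchronous cycle form a compact set of regular orbits. By \cref{app:Convergence}, orbits in a neighborhood of this set are regular and pass from each stage to the next with the same skipping set. So, once $\ell_0$ is large enough, the solution is realized by a regular orbit for every such pattern. We fix this $\ell_0$.

\section{Hyperbolicity in All Directions}\label{app:Hyperbolic}

On $W=U\oplus U$ define
\[
L(a,b)=(b,\,Cb-a),\qquad Q_Z(a,b)=(R\,\Pi_Zb,\,0).
\]
One step of \cref{eqn:Recurrence} with skipping set $Z$ has linear part $L_Z=L(\Id-Q_Z)$. The operator $R$ is self-adjoint, invertible on $U$ and commutes with $C$. It follows that $L$ and $L_Z$ preserve the symplectic form
\[
\Omega\bigl((a,b),(a',b')\bigr)=\langle R^{-1}a,b'\rangle-\langle R^{-1}a',b\rangle .
\]

A \textit{letter} is an excursion followed by $\ell\geq\ell_0$ empty stages, and a \textit{word} is a non-empty finite sequence of letters. The linear parts of words form a semigroup $\Gamma\subset GL(W)$. Its Zariski closure $\mathbb{G}$ is a real algebraic group \cite[Ch.~6]{BQ16}, whose Lie algebra we denote by $\mathfrak{g}$. We show that some element of $\Gamma$ has no eigenvalue of modulus one.

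We use the theorem on loxodromic elements of Benoist--Labourie and Prasad \cite{BL93,Pra94}; see also \cite[Ch.~6]{BQ16}. Let a semigroup be Zariski dense in a Zariski connected reductive real algebraic group. Let $\mathfrak{a}$ be a maximal abelian subalgebra of $\RR$-diagonalizable elements of the Lie algebra. Then the semigroup contains an element whose hyperbolic Jordan factor is conjugate to $\exp\xi$, where $\xi\in\mathfrak{a}$ and no root of $\mathfrak{a}$ vanishes at $\xi$. (The reductive case follows from the semisimple one by passing to the adjoint group.)

\textbf{Step 1: Elements of $\mathfrak{g}$.} Comparing letters with $\ell$ and $\ell+1$ empty stages shows that $L\in\mathbb{G}$. The linear part of each excursion then lies in $\mathbb{G}$. In case (i) these are the $L_Z$ for the three color classes. In case (ii) they are $L_YL_X$ and $L_XL_YL_X$, so again $L_X,L_Y\in\mathbb{G}$.

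For each color class $Z$, the group thus contains all powers $(\Id-Q_Z)^j=\Id-jQ_Z$, and so $Q_Z\in\mathfrak{g}$. The color classes partition $V$, so the sum of the $Q_Z$ is $Q(a,b)=(Rb,0)$. The algebra $\mathfrak{g}$ also contains $Q'=-LQL^{-1}$, given by $Q'(a,b)=(0,Ra)$, and
\[
\Lambda=[Q,Q'],\qquad\Lambda(a,b)=(R^2a,\,-R^2b).
\]
The operator $\Lambda$ is diagonalizable, with positive eigenvalues on $U\oplus0$ and negative eigenvalues on $0\oplus U$.

\textbf{Step 2: The group is reductive.} Let $\pi$ be the orthogonal projection onto $U$. The operators $P$ and $\pi\Pi_Z$, for color classes $Z$, are self-adjoint on $U$. So $U$ is an orthogonal sum of minimal subspaces $U_\nu$ invariant under all of them. Since $R\Pi_Z=R\pi\Pi_Z$, each $U_\nu\oplus U_\nu$ is $\mathbb{G}$-invariant.

Let $W'\subset U_\nu\oplus U_\nu$ be a non-zero invariant subspace. Invariance under $\Lambda$ gives $W'=U'\oplus U''$. The identities $L(a,0)=(0,-a)$ and $L^{-1}(0,b)=(-b,0)$ give $U'=U''$. From $L(0,b)=(b,Cb)$ we see that $U'$ is invariant under $P$, and hence under $R^{-1}$. Applying $Q_Z$ then shows that it is invariant under $\pi\Pi_Z$. Therefore $U'=U_\nu$. The faithful representation $W$ is a sum of irreducible ones, so the identity component of $\mathbb{G}$ is reductive.

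\textbf{Step 3: A hyperbolic word.} The elements of $\Gamma$ that lie in the identity component are Zariski dense in it. Choose $\mathfrak{a}$ containing $\Lambda$, and let $g\in\Gamma$ and $\xi$ be given by the theorem. The moduli of the eigenvalues of $g$ are the eigenvalues of $\exp\xi$, so we must show that $\xi$ is invertible on $W$.

Suppose it is not. Since $\mathfrak{a}$ commutes with $\Lambda$, it preserves $U\oplus0$ and $0\oplus U$, and these subspaces are dual under $\Omega$. The kernel of $\xi$ therefore meets $0\oplus U$, and it contains there a common eigenvector $v=(0,b)$ of $\mathfrak{a}$. The weight $\chi$ of $v$ satisfies $\chi(\xi)=0$ and $\chi(\Lambda)<0$. For $B\in\mathfrak{g}$ put $\Psi(B)=\Omega(Bv,v)$. Invariance of $\Omega$ gives
\[
\Psi([\xi',B])=-2\chi(\xi')\,\Psi(B)\qquad\text{for all }\xi'\in\mathfrak{a}.
\]
So $\Psi$ vanishes on every weight space of $\mathfrak{a}$ in $\mathfrak{g}$ whose weight is not $-2\chi$. But $\Psi(Q)=\langle b,b\rangle>0$. Hence $-2\chi$ is a root that vanishes at $\xi$, which is a contradiction.

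\textbf{Step 4: A transverse insertion.} Let $w$ be a word with linear part $g$, and let $E^u$ and $E^s$ be the expanding and contracting subspaces of $g$. After replacing $w$ by $www$, we may assume that its number of stages is divisible by three. Let $w'$ consist of three copies of a letter that does not occur in $w$, and let $g'$ be its linear part. Bounded homogeneous solutions for the non-periodic pattern $\cdots ww\,(w')^j\,ww\cdots$ correspond to vectors in $(g')^jE^u\cap E^s$.

This intersection is trivial exactly when $\Delta_j=\det\bigl(\pi_u(g')^j|_{E^u}\bigr)$ is non-zero, where $\pi_u$ projects onto $E^u$ along $E^s$. Now $\Delta_j$ is a fixed matrix entry of the $j$th power of the invertible operator $\bigwedge^{\dim E^u}g'$, and $\Delta_0=1$. By the Cayley--Hamilton theorem, the identity is a linear combination of positive powers of this operator. Hence $\Delta_j\neq0$ for some $j\geq1$.

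For this $j$, neither $\cdots www\cdots$ nor $\cdots ww\,(w')^j\,ww\cdots$ admits a non-zero bounded homogeneous solution in $U$. By \cref{app:Gluing}, each has a bounded solution that is realized by a regular orbit. This is condition $(\ast)$.

\begin{thebibliography}{99}

\bibitem{Hof96} J.~Hofbauer, ``Evolutionary dynamics for bimatrix games: A Hamiltonian system?'' \textit{J. Math. Biol.}, vol.~34, pp.~675--688, 1996.

\bibitem{AD15} H.~N. Alishah and P.~Duarte, ``Hamiltonian evolutionary games,'' \textit{J. Dyn. Games}, vol.~2, 2015; arXiv:1404.5900.

\bibitem{PS14} G.~Piliouras and J.~S. Shamma, ``Optimization despite chaos: Convex relaxations to complex limit sets via Poincar\'e recurrence,'' in \textit{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem{SAF02} Y.~Sato, E.~Akiyama, and J.~D. Farmer, ``Chaos in learning a simple two-person game,'' \textit{Proc. Natl. Acad. Sci. USA}, vol.~99, pp.~4748--4751, 2002.

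\bibitem{GSB} C.~Griffin, J.~Semonsen, and A.~Belmonte, ``Generalized Hamiltonian dynamics and chaos in evolutionary games on networks,'' arXiv:2006.00404, 2020.

\bibitem{ADP20} H.~N. Alishah, P.~Duarte, and T.~Peixe, ``Asymptotic Poincar\'e maps along the edges of polytopes,'' \textit{Nonlinearity}, vol.~33, 2020; arXiv:1411.6227.

\bibitem{ADP21} H.~N. Alishah, P.~Duarte, and T.~Peixe, ``Asymptotic dynamics of Hamiltonian polymatrix replicators,'' arXiv:2102.12008, 2021.

\bibitem{OS11} G.~Ostrovski and S.~van Strien, ``Piecewise linear Hamiltonian flows associated to zero-sum games: Transition combinatorics and questions on ergodicity,'' arXiv:1011.2018, 2010.

\bibitem{SS11} S.~van Strien and C.~Sparrow, ``Fictitious play in $3\times3$ games: Chaos and dithering behaviour,'' arXiv:0903.4847, 2009.

\bibitem{PR22} T.~Peixe and A.~A. Rodrigues, ``Persistent strange attractors in 3D polymatrix replicators,'' arXiv:2103.11242, 2021.

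\bibitem{GM89} I.~Ya. Gol'dsheid and G.~A. Margulis, ``Lyapunov indices of a product of random matrices,'' \textit{Russian Math. Surveys}, vol.~44, no.~5, pp.~11--71, 1989.

\bibitem{KH95} A.~Katok and B.~Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{HL02} D.~D. Holm and P.~Lynch, ``Stepwise precession of the resonant swinging spring,'' \textit{SIAM J. Appl. Dyn. Syst.}, vol.~1, pp.~44--64, 2002.

\bibitem{Arn63} V.~I. Arnold, ``Small denominators and problems of stability of motion in classical and celestial mechanics,'' \textit{Russian Math. Surveys}, vol.~18, no.~6, pp.~85--191, 1963.

\bibitem{AKN06} V.~I. Arnold, V.~V. Kozlov, and A.~I. Neishtadt, \textit{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd~ed. Springer, 2006.

\bibitem{BQ16} Y.~Benoist and J.-F. Quint, \textit{Random Walks on Reductive Groups}. Springer, 2016.

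\bibitem{BL93} Y.~Benoist and F.~Labourie, ``Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables,'' \textit{Invent. Math.}, vol.~111, pp.~285--308, 1993.

\bibitem{Pra94} G.~Prasad, ``$\RR$-regular elements in Zariski-dense subgroups,'' \textit{Quart. J. Math. Oxford}, vol.~45, pp.~541--545, 1994.

\end{thebibliography}

\end{document}
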